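# The exact explosion time of the stochastic heat equation on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stochastic heat equation on $\mathbb R$ with space-time white noise and a nondecreasing drift $b$. For bounded nondegenerate noise we give necessary and sufficient conditions for global existence and for instantaneous explosion. Neither is the Osgood condition. If $b$ is superlinear, the solution explodes everywhere at a deterministic time, which we compute. The critical drift is the product $z\log z\,\log\log z\cdots$ of all iterated logarithms exceeding 1. Its ODE never explodes, yet the SPDE explodes at time exactly $2$ for bounded noise and exactly $1$ for linear multiplicative noise.

## 1. Introduction and results

Consider
$$\partial_tu=\tfrac12\partial_x^2u+b(u)+\sigma(u)\dot W,\qquad t>0,\ x\in\mathbb R,\qquad u(0,\cdot)=u_0,\tag{1}$$
where $\dot W$ is space-time white noise. Throughout we assume:

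- $u_0$ is nonrandom, bounded and continuous;
- $\sigma$ is globally Lipschitz;
- $b:\mathbb R\to[0,\infty)$ is nondecreasing, positive on $(0,\infty)$, and Lipschitz on each half-line $(-\infty,z]$, with constant $L(z)$.

Some results also assume
$$0<\underline\sigma\le\sigma\le\bar\sigma<\infty.\tag{ND}$$

Let $p_t$ be the heat kernel and $P_t$ the heat semigroup. Put
$$Gf(t,x)=\int_0^t\!\!\int p_{t-s}(x-y)f(s,y)\,dy\,ds,\qquad Z[S](t,x)=\int_0^t\!\!\int p_{t-s}(x-y)S(s,y)\,W(ds\,dy).$$
A *solution* on $[0,T]$, or on $[0,\rho)$ for a stopping time $\rho$, is an adapted, continuous, real-valued field $v$ that satisfies $v=P_tu_0+G[b(v)]+Z[\sigma(v)]$ there, almost surely. It is *tame* if $|v(t,x)|\le Ae^{A|x|}$ for an a.s. finite random $A$.

Write $b_z=b(\cdot\wedge z)$, and let $u_n$ solve (1) with the Lipschitz drift $b_n$. By comparison, $u_n$ increases to a limit $u$ with values in $(-\infty,\infty]$. This is the *minimal solution* of [5]. We say that $u$

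- *survives to $T$* if it is a tame solution on $[0,T]$;
- *explodes by $T$* if, a.s., $u(t,x)=\infty$ for all $t>T$ and all $x$;
- *has lifetime $T_*\in[0,\infty]$* if it survives to every $T<T_*$ and explodes by $T_*$.

### Previous results

Let $F(z)=\int_1^z dy/b(y)$ for $z>0$. On a bounded interval with additive noise, explosion occurs if and only if $F(\infty)<\infty$, which is Osgood's condition (Fernández Bonder and Groisman [4], Foondun and Nualart [6]). On the line, the known results leave a gap.

**Explosion.** Under (ND), Foondun, Khoshnevisan and Nualart [5] proved that $F(\infty)<\infty$ implies instantaneous explosion everywhere. Joseph and Ovhal [7] extended instantaneous explosion to unbounded multiplicative coefficients, for $u_0\equiv1$ and again under $F(\infty)<\infty$.

**Global existence.** Shang and Zhang [14] treated drifts of order $|z|\log|z|$ with bounded $\sigma$. For additive noise, Salins [13] allowed drifts dominated by a suitable convex function whose ODE flow, started at $a$, is at most $C_t\exp\exp(a^{\nu_t})$ with $\nu_t<2$. Chen, Foondun, Huang and Salins [2] reached the Osgood condition when $b(0)=\sigma(0)=0$ and $u_0\in L^p\cap L^\infty$, a setting in which solutions stay bounded in space.

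Motivated by deterministic examples with singular data [8], Salins [13] predicted that $F(\infty)=\infty$ does not imply global existence, and left the construction of a counterexample open. To my knowledge no counterexample, and no necessary and sufficient condition, was known.

### New results

For $K>0$ define
$$\ell(z)=\sqrt{\log\big(e+b(z)/z\big)},\qquad \tau(K)=\liminf_{z\to\infty}\Big(\int_{K\ell(z)}^z\frac{dy}{b(y)}\Big)_+\in[0,\infty].$$

**Theorem 1 (exact lifetime).** Assume (ND) and $b(z)/z\to\infty$. Then $u$ has lifetime
$$T_*=\liminf_{z\to\infty}\Big(\int_{\ell(z)}^z\frac{dy}{b(y)}\Big)_+ .$$
Moreover, every solution on an interval $[0,\rho)$ has $\rho\le T_*$ a.s.

**Theorem 2 (complete criteria).** Assume (ND).

(a) If $\tau(K)=\infty$ for all $K$, then $u$ survives to every time. Otherwise $u$ explodes by a finite deterministic time, and no solution exists beyond that time.

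(b) If $\tau(K)=0$ for all $K$, then $u$ explodes by time $0$, and no local solution exists. Otherwise $u$ survives to a positive deterministic time.

Since $z/(2b(z))\le F(z)-F(z/2)$, we have
$$F(\infty)<\infty\ \Longrightarrow\ b(z)/z\to\infty\ \text{ and }\ \tau\equiv0.\tag{2}$$
So the explosion theorem of [5] is recovered as a special case.

Define $B(z)=1$ for $z\le1$ and $B(z)=zB(\log z)$ for $z>1$. Thus $B(z)=z\cdot\log z\cdot\log\log z\cdots$, where only the factors exceeding 1 are kept. One has $\int^\infty dz/B=\infty$.

**Theorem 3 (the critical drift).** Suppose $b(z)/B(z)\to\lambda\in[0,\infty]$ as $z\to\infty$.

(a) Under (ND), $u$ has lifetime $2/\lambda$.

(b) For every Lipschitz $\sigma$, bounded or not, $u$ survives to every $T<1/\lambda$.

(c) If $\sigma(z)=z$ and $\inf u_0>0$, then $u$ has lifetime $1/\lambda$.

**Theorem 4 (uniqueness).** If $L(z)=O(\log^2z)$, then for every Lipschitz $\sigma$ there is at most one tame solution on $[0,T]$. This applies to $b=\lambda B$.

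The convex drifts $\lambda B$ confirm Salins's prediction and realize every lifetime in $(0,\infty)$. Theorem 3(b) gives global existence for all our drifts with $b=o(B)$, including those of order $z\log z$, with linearly growing $\sigma$ and nondecaying data.

We do not describe the solution at the instant $T_*$. Unlike [13, 14], we do not treat nonmonotone drifts.

### Method

The formula has a simple interpretation. Within distance $R$ of the origin, the noise creates peaks of height about $\sqrt{\log R}$ (compare [3]). A peak then grows according to the ODE $z'=b(z)$. At level $z$ it spreads with speed about $\sqrt{b(z)/z}$, so it reaches the origin at once when this speed is much larger than $R$.

For survival we use the idea behind the estimates of Li, Shang and Zhai [9], who take it from [14]: a weight that moves in time absorbs an unbounded growth rate. Their weight $\exp(\lambda|x|e^{\beta t})$ is $e^{\lambda|x|}$ transported by the flow of $z'=\beta z\log z$. We transport weights by a slightly accelerated flow of the drift itself. A related dynamic weight appears in [13]. In Section 3 we work one spatial scale at a time, which needs no convexity and gives the sharp time.

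## 2. Tools

Integrands $S$ are progressively measurable, $\|\cdot\|_k$ is the norm of $L^k(\Omega)$, and $k=20$. We use four standard facts.

**(T1) Comparison** [10, 15]. Take two equations with Lipschitz coefficients and the same $\sigma$. If their drifts are ordered, and their continuous, subexponentially growing initial data are ordered, then their solutions are ordered. By conditioning, this also applies from any deterministic starting time.

**(T2)** Let $t\le T$, and suppose $\|S(s,y)\|_k\le He^{c|y-x_0|}$ on $[0,t]\times\mathbb R$. Then the supremum norm and a Hölder norm of $Z[S]$ on $[0,t]\times[x_0-3,x_0+3]$ have $L^k$ norm at most $C_{T,c}H$. This follows from the Burkholder–Davis–Gundy (BDG) inequality and Kolmogorov's criterion.

**(T3)** If $|S|\le\bar\sigma$, the increments of $Z[S]$ are sub-Gaussian for the metric $|t-t'|^{1/4}+|x-x'|^{1/2}$, uniformly in time [5, §2.3]. By chaining there is $C_1=C_1(\bar\sigma)$ such that, for every box $Q=[s,s+h^2]\times[x-h,x+h]$ and every $r>0$,
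$$\mathbb P\big(\operatorname{osc}_QZ[S]>C_1\sqrt h\,r\big)\le C_1e^{-2r^2}.$$

**(T4)** Let $f$ be bounded and measurable, and let $D=Gf$. Let $X_r=(t-r,x+\xi_r)$, where $\xi$ is an auxiliary Brownian motion with expectation $\mathrm E$. By the Markov property,
$$D(X_r)+\int_0^rf(X_q)\,dq,\qquad 0\le r\le t,$$
is a bounded continuous martingale. We use this with the noise $W$ frozen.

Write $\zeta=P_tu_0+Z[S]$ and $Q_R=[0,T]\times[-R,R]$.

**Lemma 5.** There are $c_0,C_0>0$, depending only on $\underline\sigma$ and $\bar\sigma$, with the following property. For fixed $T,s,h>0$, the probabilities of the events below tend to 1 as $R\to\infty$, uniformly over all $S$ with values in $[\underline\sigma,\bar\sigma]$.

(i) For every $R'\ge R$, we have $|\zeta|\le C_0T^{1/4}\sqrt{\log R'}$ on $Q_{R'}$.

(ii) For some $x_0\in[-R,R]$, we have $\zeta\ge(c_0s^{1/4}-C_0\sqrt h)\sqrt{\log R}$ on $[s,s+h^2]\times[x_0-h,x_0+h]$.

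*Proof.* Take $C_0=2C_1$.

(i) Cover $Q_{2^{j+1}}$ by $O(2^j)$ boxes as in (T3), with $s=0$ and $h=\sqrt T$. Take $r=\sqrt{\log2^j}$. The total failure probability at scale $j$ is $O(2^{-j})$, which is summable. The factor 2 in $C_0$ absorbs $P_tu_0$.

(ii) For $1\le j\le\sqrt R$, let $x_j=j\sqrt R$ and
$$M^j_r=\int_0^r\!\!\int_{|y-x_j|<\sqrt R/2}p_{s-q}(x_j-y)S(q,y)\,W(dq\,dy),\qquad r\le s.$$
These continuous martingales are orthogonal. For large $R$ we have $\langle M^j\rangle_s\in[v_1,v_2]$, where $v_1=\frac12\underline\sigma^2\sqrt{s/\pi}$ and $v_2=\bar\sigma^2\sqrt{s/\pi}$.

By Knight's theorem [12, Ch. V, §1], on an enlarged space there are independent Brownian motions $\xi^j$ with $M^j_s=\xi^j(\langle M^j\rangle_s)$. Hence $M^j_s\ge\min_{[v_1,v_2]}\xi^j$, and these minima are independent. Each exceeds $m=\frac12\sqrt{v_1\log R}$ with probability at least
$$\mathbb P(\xi_{v_1}> m+1)\,\mathbb P\big(\min\nolimits_{[0,v_2-v_1]}\xi\ge-1\big)=R^{-1/8-o(1)}.$$
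So $\max_jM^j_s\ge m$ with probability tending to 1.

Also $\mathbb E|Z[S](s,x_j)-M^j_s|^2\le Ce^{-cR}$, so with probability tending to 1 all these differences are at most 1. Finally, apply (T3) with $r=\sqrt{\log R}$ to the boxes at the points $x_j$. This proves (ii) with $c_0s^{1/4}=\frac14\sqrt{v_1}$. ∎

**Lemma 6.** Suppose that for each $\varepsilon>0$ there is $A$ such that, for all $n$,
$$\mathbb P\big(|u_n|+b(u_n)\le Ae^{A|x|}\text{ on }[0,T]\times\mathbb R\big)\ge1-\varepsilon.$$
Then $u$ survives to $T$.

*Proof.* With probability at least $1-\varepsilon$ the bound holds for infinitely many $n$, and hence for $u$. Since $u_1\le u_n\le u$, it holds for all $n$ simultaneously with an a.s. finite random $A$. Therefore $G[b_n(u_n)]$ increases to $G[b(u)]$, which is finite and continuous.

Clip $\sigma(u_n)$ and $\sigma(u)$ at $\pm A'e^{A'|x|}$. By dominated convergence, the stochastic convolutions of the clipped fields converge in $L^2$ at each point. By the Hölder bound in (T2), they converge locally uniformly in probability. With probability tending to 1 as $A'\to\infty$, clipping changes none of the integrands, and hence none of the integrals. We may therefore pass to the limit in the equation for $u_n$, and the limit is continuous. ∎

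## 3. Survival for bounded noise

**Proposition 7.** Assume (ND). If $K>C_0T^{1/4}$ and $\tau(K)>T$, then $u$ survives to $T$.

*Proof.* By (2), $F(\infty)=\infty$. So the flow $\Phi_t(a)=F^{-1}(F(a)+t)$ of $z'=b(z)$ is global. Put $\kappa=C_0T^{1/4}$, and choose $\theta>1$ with $\theta T<\tau(K)$ and $\nu:=(\theta\kappa/K)^2<1$. Set
$$a(R)=\kappa\sqrt{\log(2R)},\qquad N(R)=\Phi_{\theta T}(\theta a(R)).$$

For all large $z$ we have $F(K\ell(z))<F(z)-\theta T$. If also $z\le N(R)$, this gives $K\ell(z)<\theta a(R)$, and so $b(z)/z\le(2R)^\nu$. Thus, for all large $R$,
$$b(z)\le(2R)^\nu z\quad\text{for }1\le z\le N(R),\qquad\log N(R)=O(R^\nu).\tag{3}$$
The second bound follows from the first by Gronwall's inequality along the flow.

Fix $n$, and write $u_n=\zeta+D$ with $S=\sigma(u_n)$, $D=Gf$ and $f=b_n(u_n)$. Work on the event of Lemma 5(i) for a large $R_0$ that does not depend on $n$. We claim that for all $R\ge R_0$,
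$$D+a(R)\le N(R)\quad\text{on }Q_R.\tag{$H_R$}$$
Since $D$ is bounded and $N(R)-a(R)\to\infty$, the claim holds for all sufficiently large $R$, depending on $n$. It therefore suffices to show that $(H_{2R})$ implies $(H_R)$ for $R\ge R_0$.

Assume $(H_{2R})$ and put $v=D+a(R)$. On $Q_{2R}$ we have $u_n\le v$ and $1\le v\le N(2R)$. Introduce the moving barrier
$$\psi(t)=\theta^{-1}\Phi_{\theta t}(\theta a(R)),\qquad \psi(0)=a(R),\qquad\psi'=b(\theta\psi).$$
If $v\le\theta\psi$, then $b(v)\le\psi'$. If $v>\theta\psi$, then $v\le\frac\theta{\theta-1}(v-\psi)$, and we use (3). In both cases
$$f\le b(v)\le\psi'+\Lambda(v-\psi)_+\quad\text{on }Q_{2R},\qquad\Lambda=\tfrac{\theta}{\theta-1}(4R)^\nu.$$

Let $w=v-\psi$, which vanishes at time 0. By (T4) and Tanaka's formula, $e^{\Lambda r}w_+(X_r)$ is a submartingale until $X$ leaves $Q_{2R}$. For $(t,x)\in Q_R$, optional stopping gives
$$w_+(t,x)\le e^{\Lambda T}N(2R)\,\mathrm P\big(\sup\nolimits_{r\le T}|\xi_r|\ge R\big)\le2\exp\Big(CR^\nu-\frac{R^2}{2T}\Big)\le1,$$
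provided $R_0$ is large. Hence $v\le\psi(T)+1\le\theta\psi(T)=N(R)$ on $Q_R$. This proves $(H_R)$.

By (3), $|u_n|+b(u_n)\le\exp(CR^\nu)$ on $Q_R$ for all $R\ge R_0$. Lemmas 5(i) and 6 finish the proof. ∎

## 4. Explosion for bounded noise

**Proposition 8.** Assume (ND), and let $K,s,\vartheta,h>0$ satisfy
$$\tau(K)<\vartheta\,(1-4\vartheta/h^2).\tag{4}$$
Suppose that one of the following holds:

(α) $c_0s^{1/4}-C_0\sqrt h\ge2K$;

(β) $b(z)/z\to\infty$.

Then $u$ explodes by $s+\vartheta$, and every solution on $[0,\rho)$ has $\rho\le s+\vartheta$ a.s.

*Proof.* Fix $s+\vartheta<t_1<T$. Let $z\to\infty$ along a sequence that realizes the lower limit $\tau(K)$. Along it, $b(z)/z\to\infty$. Indeed, otherwise $\ell(z)$, and hence $F(z)$, would be bounded along a subsequence, contradicting (2). Put
$$R=(e+b(z)/z)^{1/4},\qquad a=K\ell(z)=2K\sqrt{\log R}.$$

**Claim.** Let $S$ take values in $[\underline\sigma,\bar\sigma]$. Let $f$ be a bounded measurable field with $f\ge b_z(\zeta+D)$, where $D=Gf$. Then, with probability tending to 1 uniformly in $S$ and $f$,
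$$\zeta+D\ge z\quad\text{on }[t_1,T]\times[-R,R].$$

The Claim implies the proposition. Taking $S=\sigma(u_n)$ and $f=b_n(u_n)$ with $n\ge z$ shows that $u=\infty$ on $[t_1,T]\times\mathbb R$ a.s.

For a solution $v$ on $[0,\rho)$, take $(S,f)=(\sigma(v),b_z(v))$ before $\rho$ and $(S,f)=(\bar\sigma,b(z))$ afterwards. Before $\rho$ we have $\zeta+D\le v$, so the hypothesis holds. The Claim gives $\mathbb P(\rho>t_1,\ v(t_1,0)<z)\to0$, that is, $\mathbb P(\rho>t_1)=0$.

We prove the Claim pathwise, on the events of Lemma 5. In particular, for some constant $\kappa$,
$$\zeta\ge-\kappa\sqrt{\log R}\quad\text{on }[0,T+1]\times[-2R,2R].\tag{5}$$

*Step 1: a peak.* We find $x_0\in[-R,R]$ and $m\ge0$ such that
$$D\ge m\quad\text{and}\quad\zeta\ge a-m\qquad\text{on }Q=[s,s+\vartheta]\times[x_0-h,x_0+h].\tag{6}$$
In case (α), take $m=0$ and use Lemma 5(ii). Note that (4) forces $\vartheta<h^2$.

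In case (β), apply Lemma 5(ii) at time $s/3$, with a width $h'$ so small that $h'^2\le s/3$ and $c':=c_0(s/3)^{1/4}-C_0\sqrt{h'}>0$. On the resulting box, $f\ge b_z(c'\sqrt{\log R})$. Integrating the heat kernel over that box gives
$$D\ge c''\min\{b(c'\sqrt{\log R}),\,b(z)\}\quad\text{on }Q,$$
with $c''>0$ independent of $z$. Divided by $\sqrt{\log R}$, the right side tends to infinity, by (β) and because $b(z)\ge R^4-e$. So (6) holds with $m=a+\kappa\sqrt{\log R}$.

*Step 2: growth at the rate of the ODE.* On $Q$, the function $Y=D+a-m$ satisfies $a\le Y\le\zeta+D$. Hence $f\ge b_z(Y)$ there. The function $F_z(y)=\int_1^ydq/b_z(q)$ is concave and $C^1$ on $(0,\infty)$, and $F_z'(Y)f\ge1$ on $Q$.

Start $X$ at $(t,x)\in Q$ with $|x-x_0|\le h/2$, and let $\varrho\le t-s$ be its exit time from $Q$. By (T4), the Itô–Tanaka formula and concavity,
$$F_z(a)\le\mathrm EF_z(Y(X_\varrho))\le F_z(Y(t,x))-\mathrm E\varrho.$$
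Doob's inequality gives $\mathrm E\varrho\ge(t-s)\big(1-4(t-s)/h^2\big)$.

By (4), there is a fixed $\varepsilon>0$ such that this lower bound exceeds $(F(z)-F(a))_+$ whenever $t\in[s+\vartheta-\varepsilon,s+\vartheta]$ and $z$ is large. If $a<z$, it follows that $Y(t,x)\ge z$, since $F_z=F$ on $(0,z]$. If $a\ge z$, the same conclusion is immediate. Thus
$$\zeta+D\ge z\quad\text{on }[s+\vartheta-\varepsilon,s+\vartheta]\times[x_0-h/2,x_0+h/2].\tag{7}$$

*Step 3: spreading.* Let $\delta=R^{-3}$. Call a cell $[t,t+\delta]\times[x-\sqrt\delta,x+\sqrt\delta]$ *active* if $\zeta+D\ge z$ on it. On an active cell, $f\ge b(z)$. By scaling, on $[t+\delta,t+2\delta]\times[x-2\sqrt\delta,x+2\sqrt\delta]$ we then have
$$D\ge c_*\delta\,b(z),\qquad c_*=\min_{1\le t'\le2,\ |x'|\le2}\int_0^1\!\!\int_{-1}^1p_{t'-r}(x'-y)\,dy\,dr>0.$$
For large $z$,
$$c_*\delta\,b(z)=c_*z(R^4-e)R^{-3}\ge z+\kappa\sqrt{\log R}.$$
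So the three cells based at $(t+\delta,x)$ and $(t+\delta,x\pm\sqrt\delta)$ are active, provided they lie in the region of (5).

By (7) there is an active cell centred at $x_0$ before time $s+\vartheta$. Activity spreads at speed $\delta^{-1/2}=R^{3/2}$. After a further time $O(R^{-1/2})$ it covers $[-R,R]$, and it persists until time $T$. This proves the Claim. ∎

**Proof of Theorem 1.** For $0<K<K'$,
$$0\le F(K'\ell(z))-F(K\ell(z))\le\frac{(K'-K)\ell(z)}{b(K\ell(z))}\to0.$$
Hence $\tau\equiv T_*$, and Proposition 7 gives survival to every $T<T_*$. If $T_*<\infty$, apply Proposition 8(β) with any $s>0$, any $\vartheta>T_*$, and $h$ large. ∎

**Proof of Theorem 2.** (a) If $\tau\equiv\infty$, apply Proposition 7. If $\tau(K)<\infty$ for some $K$, choose $\vartheta>\tau(K)$. Then choose $h$ large enough for (4), and $s$ large enough for (α).

(b) Suppose $\tau\equiv0$, and let $s>0$. Take $h>0$ small enough that $2K:=c_0s^{1/4}-C_0\sqrt h>0$, and let $\vartheta=h^2/8$. Proposition 8(α) applies, and $s+\vartheta$ can be made arbitrarily small. If instead $\tau(K)>0$ for some $K$, then Proposition 7 applies for small $T$. ∎

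## 5. The critical drift and unbounded noise

For a.e. $z>1$ we have $B'(z)=B(\log z)+B'(\log z)$. Induction over the intervals $[1,e],[e,e^e],\dots$ shows that $B$ is convex and nondecreasing, and that
$$B'\le B,\qquad z\le B(z)\le z^2\quad(z\ge1).$$
In particular, $\log B$ is 1-Lipschitz and $B'(z)\le2B(\log z)=O(\log^2z)$.

Let $\Psi(z)=\int_0^zdy/B(y)$. Then
$$\Psi(e^y)=\Psi(y)+1\quad(y\ge0),\qquad\lim_{y\to\infty}\big(\Psi(cy^p)-\Psi(y)\big)=0\quad(c,p>0).\tag{8}$$
The first identity is a change of variables. The second holds because $B(y)\ge y\log y\log\log y$ for large $y$. In particular, $\Psi(\infty)=\infty$.

**Proof of Theorem 3(a).** By (8), $\Psi(z)-\Psi(c\sqrt{\log\log z})\to2$ for every $c>0$. Also $\log(B(z)/z)\sim\log\log z$.

If $\lambda<\infty$, then eventually $\ell(z)\le2\sqrt{\log\log z}$, so $\tau(K)\ge2/\lambda$. If $\lambda>0$, then eventually $\ell(z)\ge\frac12\sqrt{\log\log z}$, so $\tau(K)\le2/\lambda$. Apply Theorem 1 if $\lambda>0$, and Theorem 2(a) if $\lambda=0$. ∎

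For example, $b=B\cdot(1+\Psi_+)$ has $F(\infty)=\infty$ and yet causes instantaneous explosion.

**Proof of Theorem 3(b).** Let $\mu=1/T>\lambda$, and choose $\lambda'\in(\lambda,\mu)$. Then $b\le C+\lambda'B$. Constants below do not depend on $n$ or $A$.

*The weight.* For $A>e+\sup|u_0|$, put
$$\omega(t,x)=\Psi^{-1}\big(\Psi(A+|x|)+\mu t\big),\qquad\omega_1=\frac{\omega}{A+|x|}\ge1,\qquad V=B(\log\omega).$$
By (8) and $\mu T=1$, we have $\omega\le e^{A+|x|}$ for $t\le T$. Hence $V\le B(A+|x|)\le(A+|x|)^2$, and
$$\partial_t\omega=\mu V\omega,\qquad|\partial_x\omega|=\frac{V\omega}{B(A+|x|)}\le\omega.$$
So $\log\omega$ and $\log V$ are 1-Lipschitz in $x$. For both $w=\omega$ and $w=\omega_1$, the function $\log(Vw)$ is 3-Lipschitz in $x$, and $\partial_tw=\mu Vw$.

Fix $q\in(\lambda'/\mu,1)$. For all large $\beta$ we have $\lambda'e^{-\beta r}\,\mathrm Ee^{3|\xi_r|}\le q\mu$ for all $r\in[0,T]$. Therefore
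$$\lambda'G[Ve^{\beta s}w](t,x)\le qe^{\beta t}\int_0^t\partial_sw(s,x)\,ds\le qe^{\beta t}w(t,x).\tag{9}$$

*Stopping.* For fixed $n$, the moments of $u_n$ are bounded on $[0,T]\times\mathbb R$. By (T2) and Borel–Cantelli, $\sup_{t\le T}|u_n(t,x)|=o(|x|)$ a.s. Thus $t\mapsto\sup_x|u_n|/\omega$ is continuous. Let $\rho$ be the first time it reaches 1, capped at $T$.

Put $U=|u_n|1_{\{t\le\rho\}}$ and $Z=Z[\sigma(u_n)1_{\{s\le\rho\}}]$. Since $B(z)\le1+V|z|$ for $|z|\le\omega$,
$$U\le C+\lambda'G[VU]+|Z|.\tag{10}$$

*Moments.* Let $N=\sup_{t\le T,x}\|U\|_k/(e^{\beta t}\omega_1)$, which is finite. The BDG inequality gives
$$\|Z(t,x)\|_k^2\le C(1+N)^2e^{2\beta t}\omega_1(t,x)^2\int_0^tr^{-1/2}e^{-2\beta r}\,dr,$$
with $C$ independent of $\beta$. By (9) and (10),
$$N\le C+qN+C\beta^{-1/4}(1+N).$$
Fixing $\beta$ large gives $N\le C$.

*Suprema.* For $j\in\mathbb Z$, divide $[0,T]$ into $O((A+|j|)^2)$ intervals $[t',t]$ of length at most $(A+|j|)^{-2}$. On the box $[t',t]\times[j,j+1]$ we have $\omega\ge c\,\omega(t,j)$. By (T2), the supremum of $|Z|$ on this box has $L^k$ norm at most $C\omega(t,j)/(A+|j|)$. Summing over boxes,
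$$\mathbb E\sup_{t\le T,\,x}(|Z|/\omega)^k\le C\sum_j(A+|j|)^{2-k}\le C/A.$$

Now let $N'=\sup_{t\le T,x}U/(e^{\beta t}\omega)\le1$. Applied pathwise, (9) and (10) give
$$(1-q)N'\le C/A+\sup(|Z|/\omega).$$
On $\{\rho<T\}$ we have $N'\ge e^{-\beta T}$. So $\mathbb P(\rho<T)\to0$ as $A\to\infty$, uniformly in $n$.

On $\{\rho=T\}$ we have $|u_n|\le e^{A+|x|}$ and $b(u_n)\le Ce^{2(A+|x|)}$. Lemma 6 applies. ∎

## 6. Explosion for linear multiplicative noise

Here $\sigma(z)=z$ and $2c:=\inf u_0>0$. By (T1), $u_n\ge0$. Put $\phi(x)=(2-|x|)_+\wedge1$.

**Lemma 9.** For every sufficiently small $s>0$, the following holds with probability tending to 1 as $R\to\infty$. There is an integer $x_0\in[-R,R]$, determined by the noise up to time $s$, such that for all $n$,
$$u_n(s,\cdot)\ge\exp\big((\log R)^{1/3}\big)\quad\text{on }[x_0-1,x_0+1].$$

*Proof.* Let $U^j$ solve $\partial_tU=\frac12\partial_x^2U+U\dot W$ on $[4j-2,4j+2]$, with zero boundary values and initial value $2c\,\phi(\cdot-4j)$. Up to translation, the $U^j$ are independent and identically distributed.

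By (T1), $u_n$ dominates the driftless solution on the line. That solution in turn dominates each $U^j$. Indeed, for spatially mollified noise both have Feynman–Kac formulas, and the Dirichlet formula keeps only the paths that stay in the interval. The inequality survives the $L^2$ limit that removes the mollification, as in [1]. Such a Dirichlet comparison is also a key tool in [7].

By continuity, $\mathbb P(\min_{[-1,1]}U^0(s,\cdot)\ge c)\ge\frac12$ for small $s$. Let $E_H=\{\min_{[-1,1]}U^0(s,\cdot)\ge ce^{Hs}\}$. Shifting the noise by the constant $H$ on $[0,s]\times[-2,2]$ multiplies $U^0(s,\cdot)$ by $e^{Hs}$. The Cameron–Martin density of this shift has second moment $e^{4sH^2}$. By Cauchy–Schwarz,
$$\mathbb P(E_H)\ge\tfrac14e^{-4sH^2}.$$
When $ce^{Hs}=\exp((\log R)^{1/3})$, this bound is $R^{-o(1)}$. There are at least $\lfloor R/4\rfloor$ independent trials, so one succeeds with probability tending to 1. ∎

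At high levels, rescaling turns (1) into a small-noise equation. This permits a block construction in the spirit of [11].

**Lemma 10.** For $\eta\in(0,1)$ there are $M\ge1$ and $\varepsilon,c_1,C>0$ with the following property. Let $y>0$ and $\gamma\ge1$ satisfy $b(z)\ge\gamma z$ for all $z\ge\varepsilon y$. Fix $(t_0,x_0)$, and write $J_r=[x_0-r\gamma^{-1/2},x_0+r\gamma^{-1/2}]$.

Then there is an event of probability at least $1-C\gamma^{-2}$, depending only on the noise after $t_0$, on which the following holds for all $n\ge e^My$. If $u_n(t_0,\cdot)\ge y$ on $J_2$, then
$$u_n\ge c_1y\ \text{ on }[t_0,t_0+M/\gamma]\times J_1,\qquad u_n(t_0+M/\gamma,\cdot)\ge e^{(1-\eta)M}y\ \text{ on }J_3.$$

*Proof.* Let $v=e^tP_t\phi$. Choose $M\ge1$ with $v(M,\cdot)\ge2e^{(1-\eta)M}$ on $[-3,3]$. Put
$$2c_1=\min_{[0,M]\times[-1,1]}v\in(0,1],\qquad\varepsilon=c_1e^{-M},\qquad\chi(r)=\big((r\wedge e^M)-\varepsilon\big)_+ .$$
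Then $b_n(z)\ge\gamma y\,\chi(z/y)$ for all $z$. If $u_n(t_0,\cdot)\ge y$ on $J_2$, then scaling and (T1) give
$$u_n(t_0+t/\gamma,\ x_0+x/\sqrt\gamma)\ge y\,Y(t,x).$$
Here $Y$ solves
$$\partial_tY=\tfrac12\partial_x^2Y+\chi(Y)+\gamma^{-1/4}Y\dot W',\qquad Y(0,\cdot)=\phi,$$
and $\dot W'$ is the rescaled white noise after time $t_0$.

Let $\bar v$ solve the same equation without noise. The function $\chi$ is 1-Lipschitz, and $|\chi(v)-v|\le\varepsilon$ for $t\le M$. Gronwall's inequality gives $|\bar v-v|\le\varepsilon(e^M-1)$ for $t\le M$.

The $k$th moments of $Y$ are bounded on $[0,M]\times\mathbb R$, uniformly in $\gamma\ge1$. Moreover,
$$|Y-\bar v|\le G|Y-\bar v|+\gamma^{-1/4}|Z[Y]|,$$
where $Z$ is now taken with respect to $W'$. Gronwall's inequality gives $\sup_{t\le M,x}\|Y-\bar v\|_k\le C\gamma^{-1/4}$.

On $Q=[0,M]\times[-3,3]$, Cauchy–Schwarz gives
$$G|Y-\bar v|\le C\Big(\int_0^M\!\!\int|Y-\bar v|^2e^{-|x|}\,dx\,dt\Big)^{1/2}.$$
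Together with (T2), this yields $\|\sup_Q|Y-\bar v|\|_k\le C\gamma^{-1/4}$.

So the event $\{\sup_Q|Y-\bar v|\le\varepsilon\}$ has probability at least $1-C\gamma^{-2}$. On it, $|Y-v|\le c_1$ on $Q$, which gives both conclusions. ∎

**Proof of Theorem 3(c).** Survival follows from part (b), so we may assume $\lambda>0$. Fix $\lambda'\in(0,\lambda)$, $\eta\in(0,1)$ and a small $s>0$. It suffices to prove explosion by time $s+1/((1-\eta)\lambda')$.

*Growth.* For large $R$, set
$$y_i=\exp\big((\log R)^{1/3}+i(1-\eta)M\big),\qquad h_i=\log(\varepsilon y_i),\qquad\gamma_i=\lambda'B(h_i).$$
The $\gamma_i$ increase, and $b(z)\ge\lambda'zB(\log z)\ge\gamma_iz$ for $z\ge\varepsilon y_i$. Let $N$ be the first index with $h_N\ge R^4$, and take $n\ge e^My_N$. By (8),
$$\Delta:=\sum_{i<N}\frac M{\gamma_i}\le\frac{\Psi(R^4)-\Psi(h_0-M)}{(1-\eta)\lambda'}=\frac{1+o(1)}{(1-\eta)\lambda'}.$$

Condition on the noise up to time $s$, and take $x_0$ from Lemma 9. Apply Lemma 10 at $x_0$ successively with $(y_i,\gamma_i)$, for $0\le i<N$. The total failure probability is at most
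$$C\sum_{i<N}\gamma_i^{-2}\le C\Delta/\gamma_0\to0.$$
If no step fails, then $u_n(s+\Delta,\cdot)\ge y_N$ within distance $2\gamma_N^{-1/2}$ of $x_0$.

*Spreading.* Now keep $y=y_N$ and $\gamma=\gamma_N\ge\lambda'R^4$ fixed. Fix $T$, and apply Lemma 10 at all grid points
$$\big(s+\Delta+iM/\gamma,\ x_0+j\gamma^{-1/2}\big)\in[0,T]\times[-2R,2R],\qquad i\ge0,\ j\in\mathbb Z.$$
There are $O(R\gamma^{3/2})$ such points, so the total failure probability is $O(R\gamma^{-1/2})=O(1/R)$.

If none fails, the hypothesis "$u_n\ge y$ on $J_2$" passes from the grid point $(i,j)$ to $(i+1,j)$ and $(i+1,j\pm1)$. Hence
$$u\ge u_n\ge c_1y_N\quad\text{on }[s+\Delta+O(1/R),\,T]\times[-R,R]$$
with probability tending to 1. Since $y_N\to\infty$ and $T$ is arbitrary, this proves explosion by $s+1/((1-\eta)\lambda')$. ∎

## 7. Uniqueness

**Proof of Theorem 4.** Let $v_1,v_2$ be tame solutions on $[0,T]$. Let $\rho$ be the first time that $\sup_xe^{-A|x|}(|v_1|\vee|v_2|)$ exceeds $A$, with $\rho=\infty$ if there is no such time. Then $\mathbb P(\rho=\infty)\to1$ as $A\to\infty$.

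Put $m(t,x)=\|(v_1-v_2)(t,x)1_{\{t<\rho\}}\|_2\le2Ae^{A|x|}$. The assumption on $L$ and the Itô isometry give
$$m(t,x)\le C\,G[(1+y^2)m](t,x)+C\Big(\int_0^t\!\!\int p_{t-s}^2(x-y)\,m(s,y)^2\,dy\,ds\Big)^{1/2},\tag{11}$$
where $C$ depends on $A$.

For $\beta\ge32$ and $t\le1/\beta$, use the moving weight $\omega(t,x)=\exp\big((1+\beta t)(1+x^2)\big)$. Write $r=t-s$ and $\alpha=1+\beta s\in[1,2]$. Then
$$P_r\big[e^{\alpha(1+y^2)}\big](x)=(1-2\alpha r)^{-1/2}\exp\Big(\alpha+\frac{\alpha x^2}{1-2\alpha r}\Big),\qquad\frac\alpha{1-2\alpha r}\le\alpha+16r.$$
Differentiating this formula in $\alpha$ gives
$$P_r[(1+y^2)\omega(s,\cdot)](x)\le C(1+x^2)e^{-\beta r(1+x^2)/2}\,\omega(t,x).$$
Using $p_r^2=(4\pi r)^{-1/2}p_{r/2}$, the same formula gives
$$\int p_r^2(x-y)\,\omega(s,y)^2\,dy\le Cr^{-1/2}\omega(t,x)^2.$$
These constants do not depend on $\beta$.

By (11), the finite number $N=\sup_{t\le T\wedge1/\beta,\,x}m/\omega$ satisfies
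$$N\le C(\beta^{-1}+\beta^{-1/4})N.$$
So $N=0$ for large $\beta$. Repeating the argument on consecutive intervals of length $1/\beta$ gives $m=0$ on $[0,T]\times\mathbb R$. Finally, let $A\to\infty$. ∎
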